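\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\vb}{\bar{v}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\etamax}{\eta_{\max}}
\newcommand{\lambdamax}{\lambda_{\max}}
\newcommand{\eps}{\epsilon}
\newcommand{\pilo}{\underline{\pi}}
\newcommand{\piup}{\overline{\pi}}

\begin{document}
\title{Exact Rates for Motor Unit Number Estimation\\ via Re-calibrated Marginal Likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bayesian motor unit number estimation compares the marginal likelihoods of models with different numbers of units. To discourage over-estimation, Taylor, Sherlock, Ridall and Fearnhead truncate the prior for the twitch forces, and show that this multiplies each marginal likelihood by a ratio of posterior to prior probabilities. We find the limit of that ratio and determine what truncation can achieve. With $n$ stimuli and their priors, the Bayes factor in favour of $k$ surplus units is asymptotic to an explicit constant times $(\log n)^{-1.1k}$. Truncating the forces alters only the constant. Capping the median thresholds at the supramaximal stimulus changes the order to $n^{-2.1k}$, and a lower cap that still contains the true units makes the decay exponential. We characterise the truncations that give exponential decay; these include ones that need no post-processing. The posterior probability of a wrong count is also obtained. No upper bound on the number of units is needed, the parameter space is not assumed compact, and the true units may coincide.

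\section*{Keywords}
Motor Unit Number Estimation; Marginal Likelihood; Truncated Prior; Model Selection

\section{Introduction}\label{sec:intro}

Diseases such as amyotrophic lateral sclerosis destroy the motor units (MUs) that drive a muscle, and motor unit number estimation (MUNE) seeks to count those that remain. The nerve is stimulated at a range of intensities and the twitch of the whole muscle is recorded. Early methods divide the largest response by the size of a typical increment \citep{McC71}. \citet{Rid06} instead modelled the threshold and force of each MU, which turns MUNE into a problem of model selection. \citet{Rid07} and \citet{Dro14} developed reversible jump samplers for this problem, and \citet{Tay18} estimate the marginal likelihood $f_u$ of the $u$-unit model by sequential Monte Carlo (SMC).

\citet{Tay18} observed that a spurious weak MU can lead to over-estimation. They therefore re-calibrate the prior by restricting the expected forces to $M=[\mumin,\infty)^u$. Their Proposition~1 gives the resulting marginal likelihood as
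\begin{align}
 \tilde f_u=\frac{\pi_u(M\mid y_{1:T})}{\pi_u(M)}\,f_u,\label{eq:source}
\end{align}
an instance of the encompassing prior identity \citep{Klu07,Con14}. The identity leaves the posterior probability unevaluated. It does not say how large the correction is, whether the corrected posterior finds the true number of MUs, or whether another restriction would do better.

This paper answers these three questions. The posterior probability in \eqref{eq:source} converges, for every over-fitted model, to an explicit Gaussian orthant probability strictly between zero and one (Corollary~\ref{cor:factor}). This follows from a result for a wider family of re-calibrations, in which the forces are restricted to a general set and the median thresholds are capped at $\eta_c$. Let $s_\tau$ be the supramaximal stimulus, $n$ the number of graded stimuli, and $\alpha$ the shape of the beta priors for the excitability parameters. Theorems~\ref{thm:main} and~\ref{thm:exp} give the following orders.
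\begin{center}
\begin{tabular}{lcc}
\hline
Cap & Bayes factor for $k$ surplus MUs & Posterior probability of a wrong count\\
\hline
$\eta_c>s_\tau$ & $(\log n)^{-\alpha k}$, with explicit constant & $(\log n)^{-\alpha}$, with explicit constant\\
$\eta_c=s_\tau$ & $n^{-(1+\alpha)k}$ & $n^{-(1+\alpha)}$\\
$\eta_c<s_\tau$ & exponentially small in $n$ & exponentially small in $n$\\
\hline
\end{tabular}
\end{center}
The prior of \citet{Tay18} has $\alpha=1.1$ and $\eta_c=1.1s_\tau$, so it lies in the first row both before and after their correction.

We know of no earlier large-sample theory for Bayesian MUNE. The closest general results are those of \citet{Cha08}, who bound the errors of Bayesian order estimators. They assume a compact parameter space, and a polynomial gap between the prior masses that the true and over-fitted models place near the truth. \citet{Rou11} study over-fitted mixtures, and \citet{Wat09} treats singular models that are analytic on a compact set, where the logarithm appears with an integer power. These results do not cover the present problem, because a surplus MU disappears only as its excitability curve degenerates to a step. The idea of gaining speed by removing prior mass near the smaller model is that of non-local priors \citep{Joh10,Fuq19}. Our results identify which mass must be removed in MUNE: that of MUs which rarely fire.

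Section~\ref{sec:model} sets out the model, priors and assumptions. Section~\ref{sec:analysis} gives an overview of the argument followed by the details of each part. Section~\ref{sec:effect} states and proves the main results, and Section~\ref{sec:disc} discusses their scope. The classical theorems that are used are stated in Appendix~\ref{sec:apx}.

\section{The neuromuscular model and its re-calibration}\label{sec:model}

\subsection{Notation}

The $\Nor(m,v)$ density is $\phi(\cdot\,;m,v)$, convolution is $*$, and $\KL$ is Kullback--Leibler divergence. Positive constants $c$ and $C$ may change between appearances and do not depend on $n$. We write $X_n\asymp_P x_n$ if $X_n/x_n$ is bounded away from zero and infinity in probability.

The data consist of $\tau-1$ baseline responses at which no MU fires, one response $y_\tau$ to the supramaximal stimulus $s_\tau$ at which all MUs are taken to fire, and $n=T-\tau$ graded stimulus--response pairs $(S_t,Y_t)$. The values $y_{1:\tau}$ are arbitrary and are held fixed as $n\to\infty$. Conditioning on the stimuli is suppressed.

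\subsection{The neuromuscular model}

A MU has an expected twitch force $\mu$ and excitability parameters $\xi=(\eta,\lambda)$. It fires at stimulus $s$ with probability
\begin{align*}
 F(s;\xi)=\left[1+(s/\eta)^{-\beta}\right]^{-1},\qquad \beta=4\eta/\lambda,\qquad F(0;\xi)=0.
\end{align*}
A MU that fires with probability $p$ contributes a force with law $U(p,\mu,v)=(1-p)\delta_0+p\,\Nor(\mu,v)$. The $u$-unit model has parameter $\vartheta=(\mub,\vb,v,\mu_{1:u},\xi_{1:u})$, and the response to stimulus $s$ has law
\begin{align*}
 P_\vartheta(\cdot\mid s)=\Nor(\mub,\vb)*U\{F(s;\xi_1),\mu_1,v\}*\cdots*U\{F(s;\xi_u),\mu_u,v\},
\end{align*}
with density $f_\vartheta(y\mid s)$. The likelihood of the first $\tau$ observations is
\begin{align*}
 w(\vartheta)=\phi\Big(y_\tau;\mub+\sum_{j\le u}\mu_j,\vb+uv\Big)\prod_{t<\tau}\phi(y_t;\mub,\vb).
\end{align*}
This is the model in Section~2 of \citet{Tay18}, written with variances in place of precisions.

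\subsection{Prior distributions}

The prior $\pi_u$ is also theirs. The pair $(\mub,1/\vb)$ is Gaussian-gamma. Independently, $1/v$ is gamma, and given $v$ the forces $\mu_j$ are independent $\Nor(m_0,c_0v)$. Independently of these and of each other, $\eta_j/\etamax$ and $\lambda_j/\lambdamax$ are $\mathrm{Beta}(\alpha,\alpha)$, where $\alpha>0$ and $\etamax>s_\tau$. The hyper-parameters do not depend on $u$ or $n$. The prior of a single $\xi$ or $\eta$ is denoted by $\pi$.

The number of MUs has prior probabilities $\varpi_u\le Ce^{-cu}$, $u\ge1$. This covers the geometric prior, with or without an upper bound on $u$.

A \emph{re-calibration} is given by a Borel set $A=H\times E$ of values of $(\mu,\xi)$. The prior $\pi_u$ is conditioned on the event $A^u$ that every MU lies in $A$. The resulting marginal likelihood is $\tilde f_u$, and the posterior for the number of MUs is $\tilde\varpi(u\mid y_{1:T})\propto\varpi_u\tilde f_u$.

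\subsection{Sampling assumptions}

Given the stimuli, the graded responses are generated independently from the model with $u^*\ge1$ MUs and parameter $\theta^*$. We take $0<\eta_j^*<\etamax$, $0<\lambda_j^*<\lambdamax$ and $\varpi_{u^*},\varpi_{u^*+1}>0$. A star marks a quantity evaluated at $\theta^*$. Two assumptions are in force throughout.
\begin{itemize}
\item[\textbf{C1}] The $n$ stimuli are independent, possibly deterministic, and lie in $[0,s_\tau]$. Their average distribution function $G_n$ satisfies $\sup_s|G_n(s)-G(s)|=O(1/n)$. On some interval $[\sigma_0,s_\tau]$ with $0<\sigma_0<s_\tau$, the distribution $G$ has a density bounded away from zero and infinity.
\item[\textbf{C2}] Either $\vb^*<v^*$ or $G(\{0\})>0$.
\end{itemize}
Assumption C1 includes both a random sample from $G$ and an equally spaced ramp. The first alternative in C2 says that the baseline is less variable than a single MU, which \citet{Tay18} assume in a stronger form. The second alternative places no condition on $\theta^*$.

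A re-calibration is \emph{admissible} if $A$ contains a neighbourhood of each true MU $(\mu_j^*,\xi_j^*)$. Unless stated otherwise, $A$ is admissible. The Bayes factor against the true model is $B_u=\tilde f_u/\tilde f_{u^*}$.

\section{Analysis of the marginal likelihood}\label{sec:analysis}

\subsection{Overview}

Let $\PP_\vartheta$ be the law of the $n$ graded pairs and let $L_n(\vartheta)=d\PP_\vartheta/d\PP^*$. Put $d\Pi_u=\II_{A^u}\,w\,d\pi_u$ and $I_u=\int L_n\,d\Pi_u$, so that
\begin{align}
 B_u=\frac{\pi_{u^*}(A^{u^*})}{\pi_u(A^u)}\,\frac{I_u}{I_{u^*}}.\label{eq:BF}
\end{align}
Uniformly in $u$,
\begin{align}
 \int d\Pi_u\le C\pi_u(A^u),\qquad \pi_u(A^u)\ge\pi_1(A)^u.\label{eq:total}
\end{align}
The first bound holds because $w\le C\vb^{-\tau/2}$, and $1/\vb$ is gamma and independent of the MUs. The second is Jensen's inequality.

Two standard devices \citep{Sch65,Gho00} bound integrals of $L_n$. For an event $\Omega$ and a parameter set $\mathcal D$, Fubini's theorem gives
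\begin{align}
 \EE^*\Big[\II_\Omega\int_{\mathcal D}L_n\,d\Pi_u\Big]=\int_{\mathcal D}\PP_\vartheta(\Omega)\,d\Pi_u.\label{eq:upper}
\end{align}
If $\Pi_u(\mathcal D)>0$, then Jensen's inequality and the bound $\log^-x\le x-\log x$ give
\begin{align}
 \EE^*\log^-\Big\{\frac{1}{\Pi_u(\mathcal D)}\int_{\mathcal D}L_n\,d\Pi_u\Big\}\le1+\sup_{\mathcal D}\KL(\PP^*\,\|\,\PP_\vartheta).\label{eq:lower}
\end{align}

For $u=u^*+k$ write $\vartheta=(\theta,\psi)$, where $\theta$ is a parameter of the $u^*$-unit model and $\psi$ lists the $k$ \emph{surplus} MUs. The probability that at least one of these fires is
\begin{align*}
 q_\psi(s)=1-\prod_{j>u^*}\{1-F(s;\xi_j)\},
\end{align*}
which is non-decreasing in $s$. For some law $Q_s$,
\begin{align}
 P_{\theta,\psi}(\cdot\mid s)=\{1-q_\psi(s)\}P_\theta(\cdot\mid s)+q_\psi(s)\,P_\theta(\cdot\mid s)*\Nor(0,v)*Q_s.\label{eq:contam}
\end{align}
The variance of the response when all $u^*$ MUs of $\theta$ fire is $V(\theta)=\vb+u^*v$.

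Section~\ref{sec:far} shows that a good fit, however many MUs it uses, consists of approximate copies of the true MUs together with surplus MUs that rarely fire. Section~\ref{sec:true} describes the model near $\theta^*$. Section~\ref{sec:surplus} shows that surplus MUs are detected once $q_\psi$ is larger than about $n^{-1/2}$, and calculates the prior mass of those that escape detection.

\subsection{Details for parameters far from the truth}\label{sec:far}

The first lemma concerns a single stimulus. Its proof follows the classical method of decomposing a law through the zeros of its transform \citep{Lin77}.

\begin{lemma}\label{lem:factor}
Let $p_1^*,\ldots,p_{u^*}^*\in(0,1)$. Suppose that $\liminf_m\vb_m>\vb^*-v^*$ and that
\begin{align*}
 \Nor(\mub_m,\vb_m)*U(p_{m1},\mu_{m1},v_m)*\cdots*U(p_{mu_m},\mu_{mu_m},v_m)
\end{align*}
converges weakly to $P=\Nor(\mub^*,\vb^*)*U(p_1^*,\mu_1^*,v^*)*\cdots*U(p_{u^*}^*,\mu_{u^*}^*,v^*)$. Then $u_m\ge u^*$ eventually, and $(\mub_m,\vb_m,v_m)\to(\mub^*,\vb^*,v^*)$. Moreover, the MUs can be labelled so that $(p_{mj},\mu_{mj})\to(p_j^*,\mu_j^*)$ for $j\le u^*$ and $q_m:=1-\prod_{j>u^*}(1-p_{mj})\to0$.
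\end{lemma}

\begin{proof}
It suffices to find, within any subsequence, a further subsequence for which the conclusion holds. Write $\hat Q(z)=\int e^{zx}Q(dx)$. By Fubini's theorem, $\hat Q$ is entire for every convolution factor $Q$ of $P$. By Jensen's inequality, $\hat Q(t)\ge e^{-C|t|}$ for real $t$.

Define the spread of a law $Q$ as $\inf_a\int\min(|x-a|,1)\,Q(dx)$. The spread of $U(p,\mu,v)$ is at most $p$. Order the MUs by decreasing spread, and pad each list with MUs having $p=0$. By a diagonal argument we may assume that, for each $j$, the $j$th spread tends to some $e_j$ and $p_{mj}\to p_j$. We may also assume that $v_m\to v$ and $\vb_m\to\vb$ in $[0,\infty]$.

Suppose that $\ell=0$ or $e_\ell>0$. By F1 of Appendix~\ref{sec:apx}, $\vb<\infty$ and, along a subsequence,
\begin{align*}
 P=\Nor(0,\vb)*Q_1*\cdots*Q_\ell*R.
\end{align*}
Here $Q_j$ is a non-degenerate limit of translates of the $j$th MU, and $R$ is a limit of translates of the sum of the remaining MUs. For $j\le\ell$ we have $p_j\ge e_j>0$, so the translated Gaussian components are tight and $v<\infty$. If $p_j<1$ the translated atoms are tight as well. In that case no translation is needed, and we may take $\mu_{mj}\to\mu_j$ and $Q_j=U(p_j,\mu_j,v)$. If $p_j=1$ we may take $Q_j=\Nor(0,v)$. Finally, if $e_{\ell+1}=0$ then $R$ is infinitely divisible by F2, so $\hat R$ has no zeros by F3.

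The function
\begin{align*}
 \hat P(z)=e^{\mub^*z+\vb^*z^2/2}\prod_{j\le u^*}\big(1-p_j^*+p_j^*e^{\mu_j^*z+v^*z^2/2}\big)
\end{align*}
does have zeros, so $e_1>0$. If $v=0$ then $Q_1$ is a two-point law, and $\hat Q_1$ has an unbounded set of zeros on a vertical line. This is impossible, since along any vertical line the product above tends to $\prod_j(1-p_j^*)>0$. Hence $v>0$. For real $t$,
\begin{align*}
 \hat Q_j(t)\ge p_je^{vt^2/2-C|t|},\qquad \hat P(t)\le e^{V^*t^2/2+C|t|},
\end{align*}
so $\ell v\le V^*$. We can therefore take $\ell$ to be the last index with $e_\ell>0$. Then $\hat R$ has no zeros and $|\hat R(z)|\le\hat R(\mathrm{Re}\,z)\le e^{C(1+|z|^2)}$. By F3, $R$ is Gaussian or degenerate.

Collect all the Gaussian factors into one law $\Nor(a,b)$, so that $b\ge\vb+v\,\#\{j\le\ell:p_j=1\}$. Finite Gaussian mixtures are identifiable, and so for all real $z$ and $\zeta$,
\begin{align*}
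 e^{\mub^*z+\vb^*\zeta}\prod_{j\le u^*}\big(1-p_j^*+p_j^*e^{\mu_j^*z+v^*\zeta}\big)
 =e^{az+b\zeta}\prod_{j\le\ell,\ p_j<1}\big(1-p_j+p_je^{\mu_jz+v\zeta}\big).
\end{align*}
The two leading terms as $\zeta\to-\infty$ give $(a,b,v)=(\mub^*,\vb^*,v^*)$. Since $\vb+v^*>\vb^*$, no $j\le\ell$ has $p_j=1$. For each $z$ the two products are the same polynomial in $e^{v^*\zeta}$. Hence $\ell=u^*$, and the roots $-(1-p_j)e^{-\mu_jz}/p_j$ are a permutation of their starred versions. One permutation serves for two values of $z$, and it matches the pairs $(p_j,\mu_j)$ with the pairs $(p_j^*,\mu_j^*)$.

The first $u^*$ MUs needed no translation, so the baseline plus the remaining MUs converges to $\Nor(\mub^*,\vb^*)$. Its law has the form $(1-q_m)\Nor(\mub_m,\vb_m)+q_m\Nor(0,\vb_m+v_m)*R_m'$. If $q_m\to q>0$ along a subsequence, then $R_m'$ is tight, and $\Nor(\mub^*,\vb^*)\ge q\,\Nor(0,\vb+v^*)*R'$ for some law $R'$. Comparing the growth of the transforms contradicts $\vb+v^*>\vb^*$. Thus $q_m\to0$, and therefore $(\mub_m,\vb_m)\to(\mub^*,\vb^*)$.
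\end{proof}

Let $\mathcal R_\eps$ be the set of parameters, with any number of MUs, that \emph{cannot} be relabelled as $(\theta,\psi)$ with $|\theta-\theta^*|<\eps$ and $\int q_\psi\,dG<\eps$. It includes every parameter with $u<u^*$. Put $\Delta_{\vartheta,y}(s)=P_\vartheta(Y\le y\mid s)-P^*(Y\le y\mid s)$.

\begin{lemma}\label{lem:sep}
For each $\eps>0$ there are $\delta>0$ and a finite set $\mathcal Y$ such that $\max_{y\in\mathcal Y}\int|\Delta_{\vartheta,y}|\,dG\ge\delta$ for all $\vartheta\in\mathcal R_\eps$.
\end{lemma}

\begin{proof}
Otherwise there are $\vartheta_m\in\mathcal R_\eps$ with $\int|\Delta_{\vartheta_m,y}|\,dG\to0$ for every rational $y$. Along a subsequence, $P_{\vartheta_m}(\cdot\mid s)\to P^*(\cdot\mid s)$ weakly for all $s$ in a set $\mathcal S$ of full $G$-measure. This set is infinite by C1. If $G(\{0\})>0$ then $0\in\mathcal S$, so $\vb_m\to\vb^*$. Under either alternative in C2, Lemma~\ref{lem:factor} therefore applies at each positive $s\in\mathcal S$, and selects a set of $u^*$ MUs.

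If $s<s'$, the MUs selected at $s$ have firing probabilities at $s'$ that are bounded away from zero. The sets selected at $s$ and $s'$ thus agree for large $m$. Label these MUs first. Their log odds $\beta_j\log s-\beta_j\log\eta_j$ are bounded at two stimuli. Along a subsequence both coefficients therefore converge, as do the forces. At each positive $s\in\mathcal S$, the limiting pairs of force and log odds are a permutation of the true pairs. One permutation serves for two stimuli, so after relabelling $\theta_m\to\theta^*$. Also $q_{\psi_m}\to0$ on $\mathcal S$, so $\int q_{\psi_m}dG\to0$. This contradicts $\vartheta_m\in\mathcal R_\eps$.
\end{proof}

\begin{lemma}\label{lem:far}
For each $\eps>0$ there is $c>0$ such that, with probability tending to one,
\begin{align*}
 \sum_{u\ge1}\frac{\varpi_u}{\pi_u(A^u)}\int_{\mathcal R_\eps}L_n\,d\Pi_u\le e^{-cn}.
\end{align*}
The same conclusion holds for $\int_{\mathcal R_\eps}L_n\,d\Pi_u$ with any fixed $u$.
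\end{lemma}

\begin{proof}
We use a partition test in the manner of \citet{Bar89}. The function $\Delta_{\vartheta,y}$ is continuous. Coupling the firing events at different stimuli monotonically shows that its total variation is at most $u+u^*$. For $m\le n$, use quantiles to partition $[0,s_\tau]$ into at most $2m$ cells, each a single point or an interval of $G_n$-mass at most $1/m$. On each cell let $\varsigma=\pm1$ be the sign of the $G_n$-integral of $\Delta_{\vartheta,y}$. Summing oscillations over the cells, and then integrating by parts using C1, gives
\begin{align*}
 \int\varsigma\Delta_{\vartheta,y}\,dG_n\ge\int|\Delta_{\vartheta,y}|\,dG_n-\frac{u+u^*}{m}\ge\int|\Delta_{\vartheta,y}|\,dG-\frac{C(u+u^*)}{m}.
\end{align*}
Take $\delta$ and $\mathcal Y$ from Lemma~\ref{lem:sep}, and let $m=\lfloor n\delta^2/128\rfloor$. Let $\Omega$ be the event that
\begin{align*}
 \frac1n\sum_t\varsigma(S_t)\{\II(Y_t\le y)-P^*(Y\le y\mid S_t)\}\le\frac\delta4
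\end{align*}
for all $y\in\mathcal Y$ and all sign functions $\varsigma$ that are constant on cells. By Hoeffding's inequality, $\PP^*(\Omega^c)\le|\mathcal Y|\,2^{2m}e^{-n\delta^2/32}\to0$. If $\vartheta\in\mathcal R_\eps$ and $u\le c_1n$ with $c_1$ small, one of these averages has mean at least $\delta/2$, so $\PP_\vartheta(\Omega)\le e^{-n\delta^2/32}$. By \eqref{eq:total} and \eqref{eq:upper}, the expectation of the sum on $\Omega$ is at most $Ce^{-n\delta^2/32}+C\sum_{u>c_1n}\varpi_u$. Markov's inequality completes the proof, and the same argument applies to a single $u$.
\end{proof}

\subsection{Details concerning the true motor units}\label{sec:true}

Fix $V_1$ and $V_2$ with $V^*<V_1<V_2<V^*+v^*$, and then fix $\gamma\ge4$ with
\begin{align}
 (1-1/\gamma)/V_1>1/V_2.\label{eq:gamma}
\end{align}
For a parameter $\theta$ of the $u^*$-unit model, and a function $r(s,y)$, define
\begin{align*}
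 r_\theta=\frac{f_\theta}{f^*}-1,\qquad \chi(\theta)^2=\int\EE^*(r_\theta^2\mid s)\,G(ds),\qquad \|r\|=\sup_{0\le s\le s_\tau}\EE^*(|r|^\gamma\mid s)^{1/\gamma}.
\end{align*}
By Lemma~\ref{lem:sep}, $\chi$ vanishes only at the relabellings of $\theta^*$. Let $\Theta$ be the union of closed balls of a common small radius about these points. Let $\Lambda(x)$ be the Lebesgue measure of $\{\theta\in\Theta:\chi(\theta)\le x\}$.

The Fisher information is singular when true MUs coincide. To cover this case we use resolution of singularities, following \citet{Wat09}.

\begin{lemma}\label{lem:local}
If the radius is small enough, then $\chi$ is continuous on $\Theta$ and the following hold.
\begin{itemize}
\item[(i)] The set $\{r_\theta/\chi(\theta):\theta\in\Theta,\ \chi(\theta)>0\}$ is relatively compact for $\|\cdot\|$. In particular $\|r_\theta\|\le C\chi(\theta)$.
\item[(ii)] $\sup_s\KL\{P^*(\cdot\mid s)\,\|\,P_\theta(\cdot\mid s)\}\le C\chi(\theta)^2$ on $\Theta$.
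\item[(iii)] There is $D$ such that $0<\Lambda(x\eps)\le Cx^D\Lambda(\eps)$ for all $x\ge1$ and $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X\in\{0,1\}^{u^*}$ be the firing vector and let $o_j=(s/\eta_j)^{\beta_j}$. For $s>0$, the ratio $f_\theta/f^*$ is the conditional expectation under $\theta^*$, given $(s,y)$, of
\begin{align*}
 \frac{\phi(y;\mub+\sum_jX_j\mu_j,\ \vb+v\sum_jX_j)}{\phi(y;\mub^*+\sum_jX_j\mu_j^*,\ \vb^*+v^*\sum_jX_j)}\prod_j\frac{1+o_j^*}{1+o_j}\Big(\frac{o_j}{o_j^*}\Big)^{X_j}.
\end{align*}
At $s=0$ only the Gaussian ratio with $X=0$ remains. For complex $\theta$ near $\theta^*$ we have $|1+o_j|\ge1/2$ for all $s$. Indeed $|o_j|\le1/2$ for small $s$, and uniform continuity deals with the other stimuli. Given $\delta>0$, the displayed expression is therefore holomorphic on a small polydisc, where it is bounded by $Ce^{\delta y^2}s^{-\delta\sum_jX_j}$. Since $F(s;\xi_j^*)\le Cs^{\beta_j^*}$, this bound has a $\gamma$th moment that is bounded uniformly in $s$, provided $\delta$ is small. By Cauchy's estimates, the Taylor series of $\theta\mapsto r_\theta$ converges in $\|\cdot\|$. Hence $\chi^2$ is real analytic near $\theta^*$.

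Apply F4 to $\chi^2$, obtaining a map $g$. As $g$ is proper, finitely many small closed coordinate cubes cover the preimage of a neighbourhood of $\theta^*$. On each cube, $\chi(g(z))=|z^{\mathbf a}|$ with $\mathbf a\ne0$, the Jacobian is comparable to $|z^{\mathbf b}|$, and $r_{g(z)}=\sum_{\mathbf j}z^{\mathbf j}r_{\mathbf j}$ converges absolutely in $\|\cdot\|$. The $L^2(G\otimes P^*)$ norm of this series is $|z^{\mathbf a}|$. So $r_{\mathbf j}$ vanishes in that space unless $\mathbf j\ge\mathbf a$ coordinatewise.

Each $r_{\mathbf j}$ is a finite combination of $\theta$-derivatives of $r_\theta$. It is therefore analytic in $(s,y)$ for $s>0$ and continuous at $s=0$. If it vanishes in $L^2(G\otimes P^*)$, then by C1 it vanishes on an open set, and hence everywhere. Thus $r_{g(z)}=z^{\mathbf a}\tilde r(z)$ with $\tilde r$ continuous for $\|\cdot\|$. It follows that $r_{g(z)}/\chi(g(z))=\pm\tilde r(z)$ lies in a compact set. Away from the relabellings of $\theta^*$, $\chi$ is bounded below on $\Theta$. This proves (i).

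Exchanging the roles of $\theta$ and $\theta^*$ in the moment bound shows that $\EE^*\{(f^*/f_\theta)^2\mid s\}=\EE_\theta\{(f^*/f_\theta)^3\mid s\}\le C$. The divergence in (ii) is at most $\EE^*(r_\theta^2f^*/f_\theta\mid s)$. By the Cauchy--Schwarz inequality this is at most $C\|r_\theta\|^2$, which proves (ii).

For small $\eps$, $\Lambda(\eps)$ is comparable to the sum over the cubes of $\int\II(|z^{\mathbf a}|\le\eps)\,|z^{\mathbf b}|\,dz$. Halving one coordinate with $a_i\ge1$ maps $\{|z^{\mathbf a}|\le2\eps\}$ into $\{|z^{\mathbf a}|\le\eps\}$. Hence $\Lambda(2\eps)\le C\Lambda(\eps)$. This extends to all $\eps$ because $\Lambda$ is positive, non-decreasing and bounded. Iteration gives (iii).
\end{proof}

From now on the radius is also small enough that $\Theta$ lies in the interior of the re-calibrated parameter space, and that $\chi\le1$, $V(\theta)<V_1$ and $V(\theta)+v>V_2$ on $\Theta$. Put $\Lambda_n=\Lambda(n^{-1/2})$. By (iii), $\Lambda_n\ge cn^{-D/2}$.

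Suppose that $k$ is fixed, $\theta\in\Theta$, and the surplus forces lie in a fixed bounded set. The second law in the mixture \eqref{eq:contam} is then a mixture of Gaussians with parameters in a compact set, so its divergence from $P^*(\cdot\mid s)$ is bounded. Convexity of $\KL$, (ii) and C1 give
\begin{align}
 \KL(\PP^*\,\|\,\PP_{\theta,\psi})\le C\Big\{1+n\chi(\theta)^2+n\int q_\psi\,dG\Big\}.\label{eq:KL}
\end{align}

\subsection{Details concerning the surplus motor units}\label{sec:surplus}

Let $\sigma_i=s_\tau-2^{-i}(s_\tau-\sigma_0)$. For $\theta\in\Theta$ we measure departure from the truth by
\begin{align*}
 d(\psi)=\max_{i\ge0}2^{-i/2}q_\psi(\sigma_i),\qquad \rho(\theta,\psi)=\max\{\chi(\theta),d(\psi)\}\le1.
\end{align*}
By monotonicity and C1,
\begin{align}
 \int q_\psi\,dG_n\le q_\psi(\sigma_0)+C\sum_{i\ge1}2^{-i}q_\psi(\sigma_i)+C/n\le C_1\{d(\psi)+1/n\}.\label{eq:meanq}
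\end{align}
A surplus MU that fires adds variance, whatever its expected force. It therefore thickens the tails of the response by more than a comparable change in $\theta$ can. The next lemma rests on this observation.

\begin{lemma}\label{lem:test}
There are constants $c,C,C_0$ with the following property. For large $n$ and $C_0n^{-1/2}\le\eps\le1$ there is an event $\Omega_\eps$ such that
\begin{align*}
 \PP^*(\Omega_\eps^c)\le C\log(2/\eps)\,e^{-cn\eps^2},\qquad \PP_{\theta,\psi}(\Omega_\eps)\le e^{-cn\eps^2}
\end{align*}
for every $k\ge0$ and every $(\theta,\psi)$ with $\theta\in\Theta$ and $\eps<\rho\le2\eps$. If the second bound is required only for a fixed $k$, and for surplus MUs with $\eta_j\le s_\tau$, then $C\log(2/\eps)$ can be replaced by a constant depending on $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(i), the functions $r_\theta/\chi(\theta)$ form a relatively compact set of unit vectors in $L^2(G\otimes P^*)$. So there are $c_1>0$ and finitely many continuous functions $h(s,y)$, with $|h|\le1$, such that each $\theta\in\Theta$ satisfies $\int\EE^*(hr_\theta\mid s)\,dG\ge2c_1\chi(\theta)$ for one of them. The continuous functions $s\mapsto\EE^*(hr_\theta\mid s)/\chi(\theta)$ are relatively compact in the supremum norm. Hence, for large $n$, the same bound holds with $G_n$ and $c_1$ in place of $G$ and $2c_1$. Put $K=\max(1,4C_1/c_1)$.

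\emph{Case 1: $d(\psi)\le\eps/K$.} Here $\chi(\theta)>\eps$. The surplus MUs change the mean of $n^{-1}\sum_th(S_t,Y_t)$ by at most $2\int q_\psi\,dG_n$. By \eqref{eq:meanq}, one of these averages has a mean that exceeds its mean under $\PP^*$ by at least $c_1\eps/2-2C_1/n\ge c_1\eps/4$. Reject if any of the averages exceeds its mean under $\PP^*$ by $c_1\eps/8$. Hoeffding's inequality gives the required bounds.

\emph{Case 2: $d(\psi)>\eps/K$.} Let $i$ attain the maximum that defines $d(\psi)$. Then $2^{-i/2}\ge\eps/K$. If $C_0$ is large, C1 shows that $G_n[\sigma_i,s_\tau]$ is comparable to $2^{-i}$. For $s\ge\sigma_i$ we have $q_\psi(s)\ge2^{i/2}\eps/K$, and in particular $\chi(\theta)\le2Kq_\psi(s)$.

At such a stimulus all the MUs of $\theta$ fire with probability at least $c$. If a surplus MU fires too, then given the firing vector the response is Gaussian with variance at least $V(\theta)+v$. Whatever its mean, it falls outside $[-R,R]$ with probability at least $ce^{-R^2/(2V_2)}$. On the other hand, $P_\theta(|Y|>R\mid s)\le Ce^{-R^2/(2V_1)}$ on $\Theta$. By \eqref{eq:contam} and H\"older's inequality,
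\begin{align*}
 &P_{\theta,\psi}(|Y|>R\mid s)-P^*(|Y|>R\mid s)\\
 &\qquad\ge q_\psi(s)\big\{ce^{-R^2/(2V_2)}-Ce^{-R^2/(2V_1)}\big\}-C\|r_\theta\|\,e^{-(1-1/\gamma)R^2/(2V_1)}.
\end{align*}
Since $\|r_\theta\|\le Cq_\psi(s)$, \eqref{eq:gamma} allows us to fix $R$ so that the right-hand side is at least $c_2q_\psi(s)$, with $c_2>0$. The statistic
\begin{align*}
 Z_i=\frac1n\sum_t\II(S_t\ge\sigma_i)\{\II(|Y_t|>R)-P^*(|Y|>R\mid S_t)\}
\end{align*}
therefore has mean at least $c_32^{-i/2}\eps$ under $\PP_{\theta,\psi}$, and mean zero under $\PP^*$. Under either law the summands are bounded by one, and their variances total at most $Cn2^{-i}$. As $\eps\le K2^{-i/2}$, Bernstein's inequality bounds the probability of a one-sided deviation of $c_32^{-i/2}\eps/2$ by $e^{-cn\eps^2}$. Reject if $Z_i>c_32^{-i/2}\eps/2$ for any $i$ with $2^{-i/2}\ge\eps/K$. There are at most $C\log(2/\eps)$ such indices. Let $\Omega_\eps$ be the event that no test from either case rejects.

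For the last assertion, Case 2 is empty if $k=0$. Otherwise note that $\log F(s;\xi)$ is concave in $s$, that $F(s_\tau;\xi_j)\ge1/2$ for each surplus MU, and that $\sigma_{i+1}$ is the midpoint of $\sigma_i$ and $s_\tau$. Some surplus MU has $F(\sigma_i;\xi_j)\ge q_\psi(\sigma_i)/k$, so $q_\psi(\sigma_{i+1})^2\ge q_\psi(\sigma_i)/(2k)$. At the maximising index $q_\psi(\sigma_{i+1})^2\le2q_\psi(\sigma_i)^2$, and hence $q_\psi(\sigma_i)\ge1/(4k)$. Only the indices with $\eps/K\le2^{-i/2}\le8k\eps$ are therefore needed, and their number is bounded.
\end{proof}

It remains to find the prior mass of the MUs that these tests miss. Let $E=\{\xi:\eta\le\eta_c\}$ with $\eta_c\le\etamax$. Writing $d(\xi)$ for the value of $d$ for a single surplus MU, put
\begin{align*}
 \pilo(\eps)=\pi\{\xi\in E:F(s_\tau;\xi)\le\eps\},\qquad \piup(\eps)=\pi\{\xi\in E:d(\xi)\le\eps\}.
\end{align*}
The first set is contained in the second. With $\mathrm B$ the beta function, define for $\eta_c>s_\tau$
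\begin{align}
 \kappa=\frac{1}{\alpha\mathrm B(\alpha,\alpha)}\int_{s_\tau}^{\eta_c}\Big\{\frac{8\eta\log(\eta/s_\tau)}{\lambdamax}\Big\}^\alpha\pi(d\eta).\label{eq:kappa}
\end{align}

\begin{lemma}\label{lem:mass}
Let $\eps\to0$ and $\ell=\log(1/\eps)$. If $\eta_c>s_\tau$, then $\pilo(\eps)$ and $\piup(\eps)$ both equal $\kappa(2\ell)^{-\alpha}\{1+O(\ell^{-\delta})\}$, where $\delta=\min(\alpha,1)/2$. If $\eta_c=s_\tau$, then $\piup(\eps)\le C\eps^{2(1+\alpha)}$.
\end{lemma}

\begin{proof}
For $z<1/2$, the inequality $F(s;\xi)\le z$ is equivalent to
\begin{align}
 \lambda\le\frac{4\eta\log(\eta/s)}{\log(1/z-1)}.\label{eq:steep}
\end{align}
Also $\pi(\lambda\le x)=(x/\lambdamax)^\alpha\{1+O(x)\}/\{\alpha\mathrm B(\alpha,\alpha)\}$. So as $z\to0$, uniformly over $s\in[\sigma_0,s_\tau]$,
\begin{align*}
 \pi\{\xi\in E:F(s;\xi)\le z\}=\frac{1+O\{1/\log(1/z)\}}{\alpha\mathrm B(\alpha,\alpha)}\int_s^{\eta_c}\Big\{\frac{4\eta\log(\eta/s)}{\lambdamax\log(1/z)}\Big\}^\alpha\pi(d\eta).
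\end{align*}
Let $\eta_c>s_\tau$. Taking $(s,z)=(s_\tau,\eps)$ gives the result for $\pilo$. For $\piup$, choose $i$ with $\ell\le2^i<2\ell$. Then $d(\xi)\le\eps$ implies $F(\sigma_i;\xi)\le z:=\eps(2\ell)^{1/2}$. Here $s_\tau-\sigma_i=O(1/\ell)$ and $\log(1/z)=\ell-O(\log\ell)$. The integral $\int_s^{\eta_c}\{\eta\log(\eta/s)\}^\alpha\pi(d\eta)$ is H\"older continuous in $s$ with exponent $\min(\alpha,1)$, and the matching upper bound follows.

Let $\eta_c=s_\tau$, and choose $i$ with $4\eps\le2^{-i/2}<8\eps$. Then $d(\xi)\le\eps$ implies $F(\sigma_i;\xi)\le1/4$. By \eqref{eq:steep}, both $s_\tau-\eta$ and $\lambda$ are at most $C\eps^2$.
\end{proof}

\section{The effect of re-calibration}\label{sec:effect}

\subsection{Over-estimation}

A surplus MU that escapes detection in the graded data still contributes to the supramaximal response. Let $e(\theta)=y_\tau-\mub-\sum_{j\le u^*}\mu_j$ be the residual of that response, and define
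\begin{align}
 W_k(\theta)=\int_{H^k}\frac{\phi\{e(\theta);z_1+\cdots+z_k,V(\theta)+kv\}}{\phi\{e(\theta);0,V(\theta)\}}\prod_{j=1}^k\phi(z_j;m_0,c_0v)\,dz.\label{eq:W}
\end{align}
This function is positive, continuous and unchanged by relabelling.

\begin{theorem}\label{thm:main}
Assume C1 and C2. Let $A=H\times\{\xi:\eta\le\eta_c\}$ be admissible, and let $u=u^*+k$ with $k\ge1$ fixed.
\begin{itemize}
\item[(a)] If $s_\tau<\eta_c\le\etamax$ then, with $\kappa$ and $W_k$ as in \eqref{eq:kappa} and \eqref{eq:W},
\begin{align*}
 (\log n)^{\alpha k}B_u\ \longrightarrow\ \binom uk\,\kappa^k\,W_k(\theta^*)\,\frac{\pi_{u^*}(A^{u^*})}{\pi_u(A^u)}\qquad\text{in probability.}
\end{align*}
\item[(b)] If $\eta_c=s_\tau$ then $B_u\asymp_Pn^{-(1+\alpha)k}$.
\end{itemize}
In both cases the posterior is consistent, with
\begin{align}
 1-\tilde\varpi(u^*\mid y_{1:T})=\{1+o_P(1)\}\frac{\varpi_{u^*+1}}{\varpi_{u^*}}B_{u^*+1}.\label{eq:post}
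\end{align}
\end{theorem}

\begin{proof}
Let $b_n=(\log n)^{-\alpha}$ in case (a) and $b_n=n^{-(1+\alpha)}$ in case (b). Let $x_n=\log\log n$. In the first two steps $k=0$ is allowed.

\emph{Step 1: localisation.} For $\mathcal D\subseteq\Theta\times A^k$ write $J_k(\mathcal D)=\int_{\mathcal D}L_n\,d\Pi_u$, and let $J_k=J_k(\Theta\times A^k)$. Let $\eps_0$ be the radius of $\Theta$. A parameter outside $\mathcal R_{\eps_0}$ has some $u^*$ MUs which, with $(\mub,\vb,v)$, form a point of $\Theta$. By symmetry,
\begin{align}
 J_k\le I_u\le\binom ukJ_k+\int_{\mathcal R_{\eps_0}}L_n\,d\Pi_u.\label{eq:reduce}
\end{align}
The last term is exponentially small by Lemma~\ref{lem:far}, whereas $\Lambda_nb_n^k$ decays at most polynomially.

On $\Theta\times A^k$, both $w$ and the prior density of $\theta$ are bounded uniformly in $k$. Also $d(\xi_j)\le d(\psi)$ for each surplus MU. After increasing $D$ if necessary, Lemmas~\ref{lem:local}(iii) and~\ref{lem:mass} give, for $x\ge1$,
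\begin{align}
 \Pi_u(\rho\le xn^{-1/2})\le Cx^D\Lambda_n\,\piup(xn^{-1/2})^k,\qquad \piup(xn^{-1/2})\le Cx^Db_n,\label{eq:ball}
\end{align}
with $C$ independent of $k$. Given $x_0\ge C_0$, let $\Omega$ be the intersection of the events $\Omega_\eps$ of Lemma~\ref{lem:test} over $\eps=2^ix_0n^{-1/2}\le1$, $i\ge0$. By \eqref{eq:upper},
\begin{align}
 \EE^*\big[\II_\Omega\,J_k(\rho>x_0n^{-1/2})\big]\le\sum_{x=x_0,2x_0,4x_0,\ldots}e^{-cx^2}\,\Pi_u(\rho\le2xn^{-1/2}).\label{eq:shell}
\end{align}
For fixed $k$ this is at most $C_ke^{-cx_0^2/2}\Lambda_nb_n^k$. If $x_0=x_n$, then $\PP^*(\Omega^c)\le Ce^{-cx_n^2}\log n\to0$. Hence
\begin{align}
 J_k(\rho>x_nn^{-1/2})=o_P(\Lambda_nb_n^k).\label{eq:tail}
\end{align}

\emph{Step 2: the true model, and case (b).} If $k=0$, or in case (b), the last part of Lemma~\ref{lem:test} applies. A large constant $x_0$ then makes $\PP^*(\Omega^c)$ as small as desired. So \eqref{eq:upper}, \eqref{eq:ball} and \eqref{eq:shell} give $J_k=O_P(\Lambda_nb_n^k)$.

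For a lower bound, let $\mathcal D$ be the set on which $\chi(\theta)\le n^{-1/2}$ and every surplus MU satisfies
\begin{align*}
 s_\tau-1/n\le\eta_j\le s_\tau,\qquad \lambda_j\le1/n,
\end{align*}
with $\mu_j$ in a fixed bounded interval inside $H$. Then $\Pi_u(\mathcal D)\ge c\Lambda_nb_n^k$. For $s\le\eta_j$ we have $F(s;\xi_j)\le e^{-4(\eta_j-s)/\lambda_j}$, so $\int q_\psi\,dG\le C/n$. The divergence \eqref{eq:KL} is therefore bounded on $\mathcal D$, and \eqref{eq:lower} gives the matching lower bound for $J_k$. By \eqref{eq:reduce}, $I_u\asymp_P\Lambda_nb_n^k$. In particular
\begin{align}
 I_{u^*}\asymp_P\Lambda_n,\label{eq:denom}
\end{align}
and this holds for any admissible $A$, because the form of $E$ plays no part when $k=0$. Part (b) now follows from \eqref{eq:BF}.

\emph{Step 3: case (a).} Put $\eps_n^+=x_nn^{-1/2}$ and $\eps_n^-=n^{-1/2}/\log n$, and let
\begin{align*}
 \mathcal C=\{(\theta,\psi)\in\Theta\times A^k:\ \chi(\theta)\le\eps_n^+,\ F(s_\tau;\xi_j)\le\eps_n^-\text{ for all }j>u^*\}.
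\end{align*}
For large $n$, $\mathcal C\subseteq\{\rho\le\eps_n^+\}$. By Lemma~\ref{lem:mass}, the difference between these sets has $\Pi_u$-mass at most
\begin{align*}
 C\Lambda(\eps_n^+)\{\piup(\eps_n^+)^k-\pilo(\eps_n^-)^k\}\le Cx_n^D(\log n)^{-\delta}\Lambda_nb_n^k=o(\Lambda_nb_n^k).
\end{align*}
With \eqref{eq:upper} and \eqref{eq:tail}, this gives $J_k=J_k(\mathcal C)+o_P(\Lambda_nb_n^k)$. The MUs of a point of $\Theta$ have $F(s_\tau;\xi_j)$ bounded away from zero. So for large $n$ the $\binom uk$ copies of $\mathcal C$, obtained by choosing which MUs are surplus, are disjoint. Together with \eqref{eq:reduce}, this yields
\begin{align}
 I_u=\binom ukJ_k(\mathcal C)+o_P(\Lambda_nb_n^k).\label{eq:core}
\end{align}

We next show that on $\mathcal C$ the surplus MUs can be dropped from $L_n$. Consider one surplus MU $(\mu,\xi)$, and let $f_\theta^+$ be the density of $P_\theta(\cdot\mid s)*\Nor(\mu,v)$. On $\Theta$, the Gaussian component of $f_\theta$ in which all MUs fire has variance $V(\theta)$ and weight at least $c(s/s_\tau)^{\beta_0}$, for a constant $\beta_0$. Every component of $f_\theta^+$ has variance at most $V(\theta)+v$, which is at most $2V(\theta)-\vb$ because $u^*\ge1$. For $a<2V$,
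\begin{align*}
 \int\frac{\phi(y;m,a)^2}{\phi(y;m',V)}\,dy=\frac{V}{\sqrt{a(2V-a)}}\exp\Big\{\frac{(m-m')^2}{2V-a}\Big\}.
\end{align*}
Hence $\int(f_\theta^+)^2/f_\theta\,dy\le C(s/s_\tau)^{-\beta_0}e^{C\mu^2}$.

On $\mathcal C$ we have $F(s;\xi)\le2\eps_n^-(s/s_\tau)^\beta$, and $\beta\ge c\log n$ by \eqref{eq:steep}. So for large $n$, at every stimulus, the chi-squared divergence of the law with this surplus MU from the law without it is
\begin{align*}
 F(s;\xi)^2\int\frac{(f_\theta^+-f_\theta)^2}{f_\theta}\,dy\le C(\eps_n^-)^2e^{C\mu^2}.
\end{align*}
This also bounds the Kullback--Leibler divergence. By Pinsker's inequality, the $L^1$ distance between the laws of the $n$ pairs is at most $Ce^{C\mu^2}/\log n$. Adding the same independent MUs to two laws cannot increase their $L^1$ distance. Introducing the surplus MUs one at a time therefore gives, for any $0<\delta'\le1$,
\begin{align*}
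 \EE^*|L_n(\theta,\psi)-L_n(\theta)|\le\sum_{j>u^*}\min\Big(2,\frac{Ce^{C\mu_j^2}}{\log n}\Big)\le C(\log n)^{-\delta'}\sum_{j>u^*}e^{C\delta'\mu_j^2}.
\end{align*}
For small $\delta'$ the last sum has a bounded expectation under the Gaussian prior for the surplus forces, uniformly on $\Theta$. The integral of this bound over $\mathcal C$ is thus at most $Cx_n^D(\log n)^{-\delta'}\Lambda_nb_n^k$. We may now replace $L_n(\theta,\psi)$ by $L_n(\theta)$ and integrate out $\psi$:
\begin{align*}
 J_k(\mathcal C)=\pilo(\eps_n^-)^k\int_{\{\theta\in\Theta:\,\chi(\theta)\le\eps_n^+\}}L_n(\theta)W_k(\theta)\,d\Pi_{u^*}+o_P(\Lambda_nb_n^k).
\end{align*}
The domain shrinks to the relabellings of $\theta^*$, so $W_k\to W_k(\theta^*)$ uniformly on it. By \eqref{eq:reduce} and \eqref{eq:tail} with $k=0$, and by \eqref{eq:denom}, the integral is $\{W_k(\theta^*)+o_P(1)\}I_{u^*}$. Lemma~\ref{lem:mass} gives $\pilo(\eps_n^-)\sim\kappa b_n$. With \eqref{eq:core} we obtain
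\begin{align}
 (\log n)^{\alpha k}\,\frac{I_u}{I_{u^*}}\longrightarrow\binom uk\kappa^kW_k(\theta^*)\qquad\text{in probability,}\label{eq:limit}
\end{align}
and (a) follows from \eqref{eq:BF}.

\emph{Step 4: summing over models.} By Lemma~\ref{lem:far}, \eqref{eq:reduce} and \eqref{eq:denom}, it is enough for \eqref{eq:post} to show that
\begin{align}
 \sum_{k\ge2}a_kJ_k=o_P(\Lambda_nb_n),\qquad a_k=\binom uk\frac{\varpi_u}{\pi_u(A^u)},\quad u=u^*+k.\label{eq:sum}
\end{align}
Take $x_0=x_n$, and use the event $\Omega$ that serves for all $k$. Then $\EE^*(\II_\Omega J_k)$ is at most $\Pi_u(\rho\le x_nn^{-1/2})$ plus the right-hand side of \eqref{eq:shell}. By \eqref{eq:total}, $\sum_ka_k\int d\Pi_u<\infty$. The terms with $x>\log n$ therefore contribute $O\{e^{-c(\log n)^2}\}$ in total. For the other terms use \eqref{eq:ball} and the bound $a_k\le C^k$, which follows from \eqref{eq:total}. Since $\piup(2n^{-1/2}\log n)\to0$, the series in $k$ is dominated by a geometric series whose ratio tends to zero. These terms therefore contribute at most $Cx_n^{3D}\Lambda_nb_n^2$. Both contributions are $o(\Lambda_nb_n)$, which proves \eqref{eq:sum}.
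\end{proof}

The constant in (a) does not come solely from MUs that never fire. Those have $F(s_\tau;\xi)$ below about $1/n$, and by Lemma~\ref{lem:mass} they account for only a fraction $2^{-\alpha}$ of $\kappa$. The rest comes from MUs that do fire, but too rarely to be noticed.

\subsection{The correction for small twitch forces}

We can now evaluate the posterior probability in \eqref{eq:source}. Let $\Sigma=V^*+kv^*+kc_0v^*$, and let $\mathbf 1$ be the $k$-vector of ones. Let $(\zeta_1,\ldots,\zeta_k)$ be Gaussian with mean and covariance matrix
\begin{align*}
 \Big[m_0+\frac{c_0v^*\{e(\theta^*)-km_0\}}{\Sigma}\Big]\mathbf 1,\qquad c_0v^*\,\mathrm{Id}_k-\frac{(c_0v^*)^2}{\Sigma}\mathbf 1\mathbf 1^\top.
\end{align*}

\begin{corollary}\label{cor:factor}
Assume C1 and C2. Let $u=u^*+k$ with $k\ge0$, and let $M$ be the event that all $u$ expected forces are at least $\mumin$. If $\min_j\mu_j^*>\mumin$, then
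\begin{align*}
 \pi_u(M\mid y_{1:T})\longrightarrow\PP(\zeta_1\ge\mumin,\ldots,\zeta_k\ge\mumin)\qquad\text{in probability.}
\end{align*}
The limit is one for $k=0$ and lies in $(0,1)$ for $k\ge1$. If $\min_j\mu_j^*<\mumin$, then $\pi_u(M\mid y_{1:T})\le e^{-cn}$ with probability tending to one.
\end{corollary}

\begin{proof}
Take $\eta_c=\etamax$. The posterior probability is the ratio of the values of $I_u$ for $H=[\mumin,\infty)$ and for $H=\mathbb R$. In the first case both choices are admissible. For $k=0$ the ratio tends to one, by Lemma~\ref{lem:far} and \eqref{eq:denom}. For $k\ge1$, \eqref{eq:limit} then shows that it tends to the ratio of the two values of $W_k(\theta^*)$. At $\theta^*$ the integrand of \eqref{eq:W} is proportional to the density of $(\zeta_1,\ldots,\zeta_k)$, which gives the stated limit.

In the second case $M\subseteq\mathcal R_\eps$ for small $\eps$, so the numerator is exponentially small by Lemma~\ref{lem:far} with $H=\mathbb R$. The denominator is of order $\Lambda_n(\log n)^{-\alpha k}$ in probability.
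\end{proof}

As an illustration, the simulated data set D1 of \citet{Tay18} has $u^*=7$, $v^*=4.54$ and $\vb^*=0.0625$, and is analysed with $m_0=40$, $c_0=10^4$ and $\mumin=15$. With these values, one surplus MU and a zero residual, the limit is $\Phi(-2.48)\approx0.0065$, where $\Phi$ is the standard Gaussian distribution function. The correction can thus be substantial. In the limit, however, its strength comes from the single supramaximal response, and further graded stimuli do not drive it to zero.

\subsection{Improving the re-calibration}

The restrictions that give exponential decay can be characterised exactly. For a set $E$ of excitability parameters, define its least average firing probability as
\begin{align*}
 \iota(E)=\operatorname*{ess\,inf}_{\xi\in E}\int F(s;\xi)\,G(ds),
\end{align*}
where the essential infimum is taken with respect to the prior.

\begin{theorem}\label{thm:exp}
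Assume C1 and C2, and let $A=H\times E$ be any admissible re-calibration.
\begin{itemize}
\item[(a)] If $\iota(E)>0$, then $1-\tilde\varpi(u^*\mid y_{1:T})\le e^{-cn}$ with probability tending to one, and $-\log B_u\asymp_Pn$ for each $u>u^*$.
\item[(b)] If $\iota(E)=0$, then $\log B_u=o_P(n)$ for each $u>u^*$, whatever the set $H$.
\end{itemize}
In either case, for each $u<u^*$, $B_u\le e^{-cn}$ with probability tending to one.
\end{theorem}

\begin{proof}
Every parameter with $u<u^*$ lies in $\mathcal R_\eps$. If $0<\eps<\iota(E)$, so does $\Pi_u$-almost every parameter with $u>u^*$, because $q_\psi\ge F(\cdot\,;\xi_j)$ for each surplus MU. All the upper bounds follow from Lemma~\ref{lem:far} and \eqref{eq:denom}.

Now fix $u>u^*$ and $\eps>0$. Let $\mathcal D\subseteq\Theta\times A^k$ be the set on which $\chi(\theta)^2\le\eps$, the surplus forces lie in a fixed bounded interval inside $H$, and each surplus MU has $\int F\,dG\le\iota(E)+\eps$. This set has positive mass and does not depend on $n$. By \eqref{eq:lower} and \eqref{eq:KL},
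\begin{align*}
 \limsup_n\,n^{-1}\EE^*\log^-I_u\le C\{\iota(E)+\eps\},
\end{align*}
with $C$ independent of $\eps$. Moreover $\EE^*I_u\le C$, and $\log I_{u^*}=O_P(\log n)$ by \eqref{eq:denom}. Hence $\log B_u=O_P(n)$, which completes (a). If $\iota(E)=0$, letting $\eps\to0$ gives (b).
\end{proof}

A cap with $\max_j\eta_j^*<\eta_c<s_\tau$ has $\iota(E)\ge G[\eta_c,s_\tau]/2>0$. It therefore gives exponential decay even with $H=\mathbb R$, and by Theorem~\ref{thm:exp} no admissible re-calibration gives faster than exponential decay.

The cap is also simple to impose. Under it the $\xi_j$ remain independent and identically distributed, and the Gaussian-gamma prior is untouched. In the SMC algorithm of \citet{Tay18}, only the initial lattice for the excitability parameters changes. No orthant probabilities are required, and there is no post-processing stage, which those authors list among the obstacles to fully online use.

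\section{Discussion}\label{sec:disc}

The identity \eqref{eq:source} has been developed here into a description of what re-calibration does to the evidence for the number of MUs. In large samples, over-estimation comes from MUs that rarely fire. A weak MU that fires often is eventually exposed by the variance that it adds. This is why a restriction on the forces changes only a constant, while a restriction on the thresholds changes the rate from logarithmic to exponential. The two can be combined, and the former may still be useful at moderate sample sizes, where the logarithmic limit is approached slowly. The cap must exceed every true median threshold, but such a cap exists below $s_\tau$ whenever that stimulus really is supramaximal.

Assumption C2 cannot simply be omitted. Suppose that $\vb^*>v^*$ and $G(\{0\})=0$. A surplus MU with very small $\eta$ and with $\lambda\le\eta$ fires at nearly every stimulus. Lowering the baseline mean by its force, and the baseline variance by $v^*$, then makes the divergence per observation arbitrarily small. By \eqref{eq:lower}, no cap on the thresholds gives exponential decay in this case.

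Some matters are not settled here. For $\eta_c\le s_\tau$ we have determined the order of the Bayes factor, or of its logarithm, but not the constant. All the results concern the exact marginal likelihood of a correctly specified model. The SMC algorithm adds Monte Carlo error, quadrature error and an approximation that neglects the baseline variance when a MU fires, and the effect of these on the rates is a separate question. Its cost also remains exponential in the number of MUs.

\appendix
\section{Additional detail}\label{sec:apx}

The following classical results are used in Lemmas~\ref{lem:factor} and~\ref{lem:local}.
\begin{itemize}
\item[\textbf{F1}] \emph{Shift compactness} \citep[Chapter~III]{Par67}. If the laws $Q_m*Q_m'$ on $\mathbb R$ are tight, then there are constants $a_m$ such that $Q_m*\delta_{a_m}$ and $Q_m'*\delta_{-a_m}$ are both tight.

\item[\textbf{F2}] \emph{Khintchine's theorem} \citep[Chapter~4]{Gne54}. Let $(X_{mj})$ be a triangular array whose entries are independent within each row, with $\max_j\PP(|X_{mj}|>\eps)\to0$ for every $\eps>0$. Then any limit in distribution of $\sum_jX_{mj}-a_m$, for constants $a_m$, is infinitely divisible.

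\item[\textbf{F3}] \emph{Entire transforms} \citep{Lin77}. If $R$ is infinitely divisible and $\hat R$ is entire, then $\hat R$ has no zeros, since it is a $j$th power of an entire function for every $j$. By Hadamard's theorem, an entire function with no zeros that is bounded by $e^{C(1+|z|^2)}$ is the exponential of a polynomial of degree at most two.

\item[\textbf{F4}] \emph{Hironaka's theorem} \citep[Theorem~2.3]{Wat09}. Let $K\ge0$ be real analytic and non-constant near $\theta^*$, with $K(\theta^*)=0$. There is a proper analytic map $g$ from a real analytic manifold to an open neighbourhood of $\theta^*$, which is an isomorphism over $\{K\ne0\}$. Each zero of $K\circ g$ is the origin of local coordinates $z$ in which $K(g(z))=z^{2\mathbf a}$, and in which the Jacobian determinant of $g$ is $z^{\mathbf b}$ times a non-vanishing analytic function. Here $\mathbf a$ and $\mathbf b$ are multi-indices of non-negative integers.
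\end{itemize}

\end{document}
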